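\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{Coker}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathbf f}
\newcommand{\D}{\mathcal D}
\newcommand{\RG}{\mathbf R\Gamma_{\fn}}

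\begin{document}
\title[Generators of strongly Cohen-Macaulay ideals]{Strongly Cohen-Macaulay ideals and the local number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a strongly Cohen-Macaulay ideal of height $g\geq 2$ in a regular local ring. It is shown that if $I$ needs $m$ generators at a prime $\fp$ and more at the maximal ideal, then the number of generators increases in codimension at most $2m+g-2$ on $V(\fp)$. The bound does not involve the size of a presentation of $I$, requires no $G_s$ condition, and holds in every characteristic. It is attained by the generic perfect ideals of height two and the generic Gorenstein ideals of height three. Consequently $I$ is generated by $m$ elements as soon as this is so locally in height at most $m(m+1)-(g-1)(g-2)$. The case $m=g$ is a form of Hartshorne's complete intersection conjecture for these ideals, with a bound linear in the codimension. The theorem is proved for all quotients $I/\fa$, and so it also controls the type of residual intersections.
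\end{abstract}
\maketitle

\section{Introduction}

The theory of residual intersections, since Artin and Nagata \cite{AN} and Huneke \cite{Hu2}, has rested on two kinds of hypotheses. One concerns the depth of Koszul homology and the other the local number of generators. Let $R$ be a regular local ring of dimension $d$, let $I=(f_1,\dots,f_r)$ be an ideal of height $g$ with Koszul homologies $H_j$, and let $\mu$ denote the minimal number of generators. Then
\begin{itemize}
\item $I$ is \emph{strongly Cohen-Macaulay} (SCM) if every nonzero $H_j$ is Cohen-Macaulay.
\item $I$ satisfies \emph{sliding depth} (SD) if $\depth H_j\geq d-r+j$ for all $j$.
\item $I$ satisfies $G_s$ if $\mu(I_\fp)\leq\Ht(\fp)$ for all primes $\fp\supseteq I$ of height less than $s$.
\end{itemize}
Ideals in the linkage class of a complete intersection (licci ideals) are SCM \cite{Hu1}, and so are Cohen-Macaulay ideals with at most $g+2$ generators \cite{AH}.

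Hassanzadeh and Na\'eliton \cite{HN}, followed by Chardin, Na\'eliton and Tran \cite{CNT} and by Bou\c{c}a and Hassanzadeh \cite{BH}, showed that residual intersections of SCM ideals behave well with no restriction on the function $\fp\mapsto\mu(I_\fp)$. The purpose of this paper is to show that the SCM property itself governs this function. The loci where it jumps must be nearly as large as they would be for an ideal with a Hilbert-Burch matrix. Our main results are the following.

{\it Let $R$ be a regular local ring and $I$ an SCM ideal of height $g\geq2$.
\begin{enumerate}[\rm(1)]
\item {\rm Theorem \ref{tmain}:} if $\mu(I_\fp)=m$ and $\fq$ is minimal among the primes containing $\fp$ with $\mu(I_\fq)>m$, then
$$\Ht(\fq/\fp)\leq 2m+g-2.$$
For $I/\fa$ in place of $I$, where $\fa\subseteq I$ is any $s$-generated ideal, the bound is $2m+s+g-2$.
\item {\rm Theorem \ref{tfitt}:} for $m\geq g$, every minimal prime of $\Fitt_m(I)$ has height at most
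$$h(m,g)=m(m+1)-(g-1)(g-2).$$
\item {\rm Corollary \ref{cglobal}:} if $I$ is generated by $m$ elements locally in height at most $h(m,g)$, then $I$ is generated by $m$ elements.
\item {\rm Corollary \ref{cci}:} if $R/I$ is a complete intersection in codimension $3g-2$, then it is a complete intersection.
\end{enumerate}}

Statement (1) belongs to the family of generalized principal ideal theorems. For a module with $n$ generators and $b$ relations, the theorem of Bruns \cite{Br} gives $\Ht(\fq/\fp)\leq 2m+(b-n)+1$. The difference $b-n$ is unbounded already among SCM ideals of height three. Statement (1) replaces it by $g-3$.

The closest earlier results to (2) are those of Kwieci\'nski \cite{Kw} and of Eisenbud, Huneke and Ulrich \cite{EHU1}; see also \cite{EHU2}. If $\Sym(I)$ is equidimensional, they bound the height of a minimal prime $P$ of $\Fitt_m(I)$ by $m(m+1)+\mu(I_P)-m-1$. The equidimensionality is a restriction of $G_s$ type, and the correction term $\mu(I_P)-m-1$ is not bounded in terms of $m$ and $g$. Statement (2) needs neither.

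Statements (3) and (4) address the following conjecture of Hartshorne \cite{Ha}.

{\it A smooth subvariety $X\subset\mathbb P^N$ with $\dim X>\frac23N$ is a complete intersection.}

Known criteria in arbitrary codimension, such as that of Faltings \cite{Fa}, typically compare $N$ with the number of equations or with degrees. If the ideal of $X$ is SCM, we reach the conclusion whenever $\dim X\geq(3N-2)/4$, over any field and for any local complete intersection $X$. Statement (3) extends this to arbitrary singularities: for $N\geq h(m,g)$, a scheme with SCM ideal which is locally defined by $m$ equations has its ideal generated by $m$ forms. We do not obtain the conjectured constant $\frac23$ in general. Our range contains Hartshorne's when $g\leq3$ or $\mu(I)\leq g+2$. For licci ideals, Huneke and Ulrich \cite{HU} proved (4) with the better bound $7$, and Johnson \cite{J} has a related bound for $m=g+1$. Their arguments depend on a chain of links to a complete intersection, which an SCM ideal need not have.

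In Section \ref{Scomplex} we study an approximation complex $\D$ for the symmetric powers of $I/\fa$. It is a version of the complex $\D_\bullet$ of \cite{HN}, which is built from the $\mathcal Z$-complex of Herzog, Simis and Vasconcelos \cite{HSV}. The projective dimension of its $t$-th strand has two bounds. One depends only on the number of generators, and the other only on $t$ and $g$.

In Section \ref{Spowers} these two bounds are played against each other. We restrict to a subvariety on whose punctured spectrum a minimal generator $x$ of $I/\fa$ vanishes. By the first bound, a small power of $x$ vanishes there also in the derived sense. That power is still a minimal generator at the closed point, so the second bound limits the dimension of the subvariety. The last step is the improved new intersection theorem of Evans and Griffith \cite{EG}, in the form for morphisms due to Avramov, Iyengar and Neeman \cite{AIN}.

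Section \ref{Sapp} contains the applications to Fitting ideals, complete intersections and residual intersections.

\section{Approximation Complexes of Quotient Ideals}\label{Scomplex}

Throughout, $(R,\fm)$ is a regular local ring, $I$ is a nonzero ideal, $\fa=(a_1,\dots,a_s)\subseteq I$ with $s\geq0$, and $M=I/\fa$. No assumption is made on the height of $\fa:I$. We allow $I=R$, since this occurs after localization. We fix a generating sequence
$$\ff=(a_1,\dots,a_s,b_1,\dots,b_n)$$
of $I$ and set $r=s+n$. The cycles, boundaries and homologies of the Koszul complex $K_\bullet(\ff)$ are denoted by $Z_i$, $B_i$ and $H_i$. Notice that $Z_0=R$ and that $Z_i=0$ for $i\geq r$. We put $\pd(0)=-\infty$.

By the Auslander-Buchsbaum formula, SD means that $\pd H_j\leq r-j$ for all $j$. An ideal of height $g$ is SCM exactly when $\pd H_j\leq g$ for all $j$; this implies SD, because $H_j=0$ for $j>r-g$. These inequalities localize. They do not depend on the generating sequence, since up to a change of basis any such sequence is a minimal one followed by zeros, and $H_j(\ff,0)=H_j\oplus H_{j-1}$.

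\subsection{The complex $\D$}
Let $\varphi\colon F=R^r\to R$ be given by $\ff$, let $G\subseteq F$ be spanned by the first $s$ basis vectors, and let $S=\Sym(F/G)$. The algebra $\bigwedge F\otimes S$ has two anticommuting Koszul differentials, defined by $\varphi$ and by the projection $F\to S_1$. Hence the kernel of the first,
$$\D=Z_\bullet\otimes_RS,$$
is a differential graded algebra under the second. Give $Z_i\otimes S_j$ internal degree $i+j$. The strand of degree $t$ is
$$\D_{[t]}:\quad 0\to Z_t\otimes S_0\to\cdots\to Z_1\otimes S_{t-1}\to Z_0\otimes S_t\to0 .$$
Since $F/(G+Z_1)=M$, we have $H_0(\D_{[t]})=\Sym^t(M)$. Multiplication is a morphism of complexes
\begin{equation}\label{emult}
(\D_{[1]})^{\otimes t}\longrightarrow\D_{[t]}
\end{equation}
which induces the natural map $M^{\otimes t}\to\Sym^t(M)$ on $H_0$. The construction commutes with localization.

\subsection{Projective dimension of the strands}
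Let $C$ be a bounded complex of finitely generated modules in nonnegative degrees. We write $\pd C\leq b$ if $C$ is quasi-isomorphic to a complex of finite free modules in degrees $0,\dots,b$. One always has $\pd C\leq\max_i\{i+\pd C_i\}$. Thus
\begin{equation}\label{ebeta}
\pd\D_{[t]}\leq\beta_t(\ff):=\max\{i+\pd Z_i: 0\leq i\leq t\}.
\end{equation}
The next estimate is the usual passage from homologies to cycles; compare \cite[Section 2]{HN}.

\begin{Lemma}\label{lbeta}
For every $t\geq1$,
$$\beta_t(\ff)\leq\max\bigl(\{t\}\cup\{j+\pd H_j-1:0\leq j<t\}\bigr).$$
In particular,
\begin{enumerate}[\rm(i)]
\item if $I$ satisfies SD, then $\beta_t(\ff)\leq r-1$;
\item if $g\geq2$ and $\pd H_j\leq g$ for all $j<t$, then $\beta_t(\ff)\leq t+g-2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The sequences $0\to B_i\to Z_i\to H_i\to0$ and $0\to Z_{i+1}\to K_{i+1}\to B_i\to0$ give
$$i+1+\pd Z_{i+1}\leq\max\{i+1,\ i+\pd Z_i,\ i+\pd H_i-1\}.$$
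The first assertion follows by induction from $Z_0=R$, and it contains (ii). For (i), use in addition that $Z_i=0$ for $i\geq r$.
\end{proof}

We need the bound (i) with $r$ replaced by the number of generators that are really required.

\begin{Lemma}\label{llocal}
If $I$ satisfies SD and $\mu(M)=m$, then $\pd\D_{[t]}\leq m+s-1$ for all $t\geq1$.
\end{Lemma}
\begin{proof}
As $R$ is local, the kernel of $F/G\to M$ contains a direct summand of $F/G$ of corank $m$. This kernel is the image of $Z_1$, so a basis of the summand lifts to $Z_1$. We obtain a decomposition $F=F'\oplus F''$ with $G\subseteq F'$, $\operatorname{rank}F'=m+s$ and $\varphi(F'')=0$.

Let $\D'$ be the complex attached to $\varphi|_{F'}$ and $G$. Then $Z_\bullet=Z_\bullet(\varphi|_{F'})\otimes\bigwedge F''$, and so
$$\D\simeq\D'\otimes_R\bigl(\textstyle\bigwedge F''\otimes\Sym(F'')\bigr).$$
The second factor is the Koszul complex on the variables of a polynomial ring. Its strand of degree $0$ is $R$, and its other strands are contractible. Therefore $\D_{[t]}$ is homotopy equivalent to $\D'_{[t]}$. Since $\varphi(F')=I$, the assertion follows from \eqref{ebeta} and Lemma \ref{lbeta}(i), applied to $F'$.
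\end{proof}

\section{Powers of a Minimal Generator}\label{Spowers}

The improved new intersection theorem, in its usual form, asks that the higher homology of a complex have finite length. The complexes we meet do not have this property. We show first that, after passing to a $t$-th power, it suffices to have finite length in degrees $\geq t$.

In the next two statements $(A,\fn)$ is any Noetherian local ring, and \emph{torsion} means $\fn$-power torsion. Complexes are indexed homologically.

\begin{Lemma}\label{lfactor}
Let $\psi\colon W\to P$ be a morphism in the derived category of $A$. Suppose that $H_i(W)$ is torsion for $i<t$ and that $H_i(P)$ is torsion for $i\geq t$. Then $\psi$ factors through $\RG(P)\to P$.
\end{Lemma}
\begin{proof}
Let $P'$ be the cone of $\RG(P)\to P$. The functor $\RG$ is right adjoint to the inclusion of the complexes with torsion homology. Hence every morphism from such a complex to $P'$ is zero.

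Consider the truncation triangle $\tau_{\geq t}W\to W\to\tau_{<t}W\to$. The restriction of $\psi$ to $\tau_{\geq t}W$ factors through $\tau_{\geq t}P$, which has torsion homology. So the composite $W\to P\to P'$ vanishes on $\tau_{\geq t}W$, and therefore factors through $\tau_{<t}W$. This complex has torsion homology as well. Thus $W\to P'$ is zero, which is the assertion.
\end{proof}

\begin{Proposition}\label{ppower}
Let $Q$ and $P$ be complexes of finite free $A$-modules in nonnegative degrees, with $P_i=0$ for $i>b$. Let $\nu\colon Q^{\otimes t}\to P$ be a morphism of complexes, where $t\geq 1$, and let $x\in Q_0$. Suppose that
\begin{enumerate}[\rm(i)]
\item the class of $x$ in $H_0(Q)$ is torsion;
\item $H_i(P)$ is torsion for all $i\geq t$;
\item the class $y$ of $\nu(x^{\otimes t})$ is a minimal generator of $H_0(P)$.
\end{enumerate}
Then $\dim A\leq b$.
\end{Proposition}
\begin{proof}
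Let $Q'\subseteq Q$ be the subcomplex with $Q'_0=Ax+\partial Q_1$ and $Q'_i=Q_i$ for $i>0$. Let $L\to Q'$ be a resolution by finite free modules in nonnegative degrees. For a prime $\fr\neq\fn$ we have $H_0(L_\fr)=0$ by (i), so $L_\fr$ is homotopy equivalent to a complex of free modules in degrees $\geq1$. Consequently $W=L^{\otimes t}$ has torsion homology in degrees $<t$.

By (ii) and Lemma \ref{lfactor}, the map $W\to Q^{\otimes t}\to P$ factors through $\RG(P)$. The class of $x$ comes from $H_0(L)$, so $y$ comes from $H_0(W)$. Hence the morphism $A\to P$ defined by $y$ factors through $\RG(P)$.

The conclusion is now a case of the Morphic Intersection Theorem of \cite{AIN}; we recall the argument. Put $z=\dim A$. By \cite{Ho} and \cite{An} there is an $A$-module $C$ with $C\neq\fn C$ on which a system of parameters is a regular sequence. Its only nonzero local cohomology is $H^z_\fn(C)$. If $z>b$, then
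$$H_0\bigl(\RG(P)\otimes^{\mathbf L}_AC\bigr)\simeq H_z\bigl(P\otimes_AH^z_\fn(C)\bigr)=0 .$$
It follows that $y\otimes c=0$ in $H_0(P)\otimes_AC$ for every $c\in C$. For $c\notin\fn C$, reduction modulo $\fn$ contradicts (iii).
\end{proof}

We return to the notation of Section \ref{Scomplex}. The next proposition makes no assumption on the Koszul homology at the maximal ideal. Its proof enlarges $\fa$, so quotient ideals are needed even for the statements about $I$ alone.

\begin{Proposition}\label{pstratum}
Let $\fp\neq\fm$ be a prime ideal. Suppose that $\mu(M_\fr)=m$ and that $I_\fr$ satisfies SD for all primes $\fr$ with $\fp\subseteq\fr\neq\fm$. If $\mu(M)>m$, then
$$\dim R/\fp\leq m+\beta_{m+s}(\ff).$$
\end{Proposition}
\begin{proof}
We use induction on $m$, keeping $t=m+s$ fixed and $\ff$ fixed up to order. Notice that $t\geq\mu(I_\fp)\geq1$. As $M\neq0$, we may assume that the class $x$ of $b_1$ is a minimal generator of $M$. Let
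$$V=\{\fr\in\Spec R:\ \fp\subseteq\fr\neq\fm,\ x\in\fr M_\fr\}.$$

Suppose first that $V=\emptyset$. Then $\fp\notin V$, so $m\geq1$. The ideal $\fa+(b_1)$ is generated by the first $s+1$ members of $\ff$. The quotient $M'=M/Rx$ satisfies $\mu(M'_\fr)=m-1$ for $\fp\subseteq\fr\neq\fm$, and $\mu(M')>m-1$. The induction hypothesis gives $\dim R/\fp\leq m-1+\beta_t(\ff)$.

Now suppose that $V\neq\emptyset$, and let $\fq$ be a minimal element of $V$. For $\fp\subseteq\fr\neq\fm$, the module $(M/\fp M)_\fr$ has rank $m$ over the domain $(R/\fp)_\fr$ and is generated by $m$ elements. Hence it is free. The prime $\fq$ is minimal over the $m$ coordinates of $x$ in $(M/\fp M)_\fq$, so $\Ht(\fq/\fp)\leq m$ by Krull's theorem. Since $R$ is catenary, it remains to prove that $A=R/\fq$ has dimension at most $\beta_t(\ff)$.

Let $\widetilde Q\to\D_{[1]}$ and $\widetilde P\to\D_{[t]}$ be minimal free resolutions over $R$. By \eqref{ebeta}, $\widetilde P_i=0$ for $i>\beta_t(\ff)$. The multiplication \eqref{emult} lifts up to homotopy to a morphism $\widetilde Q^{\otimes t}\to\widetilde P$. Tensoring with $A$ gives $\nu\colon Q^{\otimes t}\to P$, where
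$$H_0(Q)=M\otimes A\quad\text{and}\quad H_0(P)=\Sym^t(M)\otimes A.$$
We verify the hypotheses of Proposition \ref{ppower} for a representative of $x$ in $Q_0$. Let $\fr$ be a prime with $\fq\subseteq\fr\neq\fm$.

(i) The module $(M\otimes A)_\fr$ is free over the domain $A_\fr$. The element $x$ vanishes at the generic point, because $\fq\in V$. Hence $x=0$ in $(M\otimes A)_\fr$.

(ii) By Lemma \ref{llocal} over $R_\fr$, the complex $\widetilde P_\fr$ is homotopy equivalent to a complex of free modules in degrees $\leq t-1$. Hence $H_i(P)_\fr=0$ for $i\geq t$.

(iii) The class of $\nu(x^{\otimes t})$ is $x^t$. It is nonzero in $\Sym^t(M/\fm M)$, since $\Sym(M/\fm M)$ is a polynomial ring over a field.

Therefore $\dim A\leq\beta_t(\ff)$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{tmain}
Let $R$ be a regular local ring, $I$ a nonzero ideal, $\fa\subseteq I$ an ideal generated by $s\geq0$ elements, and $M=I/\fa$. Let $\fp$ be a prime with $\mu(M_\fp)=m$, and let $\fq$ be minimal among the primes containing $\fp$ with $\mu(M_\fq)>m$.
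\begin{enumerate}[\rm(i)]
\item If $I$ satisfies SD, then $\Ht(\fq/\fp)\leq m+\mu(M_\fq)+s-1$.
\item If $I$ is SCM of height $g\geq2$, then in addition
$$\Ht(\fq/\fp)\leq2m+s+g-2.$$
\end{enumerate}
\end{Theorem}
\begin{proof}
Localize at $\fq$, and choose $b_1,\dots,b_n$ with $n=\mu(M_\fq)$. By the minimality of $\fq$, we have $\mu(M_\fr)=m$ for $\fp\subseteq\fr\subsetneq\fq$. So Proposition \ref{pstratum} gives $\Ht(\fq/\fp)\leq m+\beta_{m+s}(\ff)$. The two parts of Lemma \ref{lbeta} yield (i) and (ii).
\end{proof}

\begin{Remark}
The proof of (ii) uses only SD and the Cohen-Macaulayness of $H_j$ for $j<m+s$. Moreover, regularity is used only to make projective dimensions finite. The theorem holds, with the same proof, for an ideal of positive height in a Cohen-Macaulay local ring whose Koszul homologies have finite projective dimension.
\end{Remark}

The following examples show that the bounds are attained, and that SD does not suffice in (ii). All polynomial rings are localized at the ideal $\fm$ of the variables, and $\fq=\fm$.

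\begin{Example}\label{esharp}
(a) Let $m\geq1$, and let $X$ and $Y$ be generic matrices of sizes $(m+1)\times m$ and $(m+1)\times s$. Let $I$ be generated by the row $\Delta$ of signed maximal minors of $X$, and $\fa$ by the entries of $\Delta Y$. Then $I$ is SCM of height $2$ and $M=\coker(X|Y)$. For $\fp=I_2(X|Y)$, the module $M$ needs $m$ generators on $V(\fp)\setminus\{\fm\}$ and $m+1$ at $\fm$. Here $\dim R/\fp=2m+s$.

(b) Let $m\geq3$ be odd, and let $X$ be a generic alternating matrix of size $m+2$. The ideal $I$ of its submaximal Pfaffians is SCM of height $3$, and $I\simeq\coker X$. Let $s=0$ and let $\fp$ define the matrices of rank at most $2$. Then $I$ needs $m$ generators on $V(\fp)\setminus\{\fm\}$ and $m+2$ at $\fm$. Here $\dim R/\fp=2m+1$.

(c) In any height $g\geq 2$, take $I=\fm$, $s=0$ and $\fp=0$. Then $m=1$ and $\dim R/\fp=g$.

In all three cases both bounds of Theorem \ref{tmain} are equalities.
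\end{Example}

\begin{Example}
Let $I=(x,yz_1,\dots,yz_e)\subset k[x,y,z_1,\dots,z_e]$ with $e\geq2$, so that $g=2$ and $r=e+1$. For $j\geq1$ we have $H_j=Z'_j/yZ'_j$, where $Z'_j$ denotes the Koszul cycles of $z_1,\dots,z_e$ over $R/(x)$. Thus $\pd H_j\leq r-j$ for $j\geq 1$. Also $\pd H_0=r$, so $I$ satisfies SD. For $\fp=(x,y)$, the ideal $I$ needs two generators on $V(\fp)\setminus\{\fm\}$ and $e+1$ at $\fm$, while $\dim R/\fp=e$ is arbitrarily large.
\end{Example}

\section{Fitting Ideals, Complete Intersections, Residual Intersections}\label{Sapp}

Recall that $V(\Fitt_m(M))$ is the set of primes at which $M$ needs more than $m$ generators. Applying Theorem \ref{tmain} along a chain of primes bounds the height of each component of this set. The term $g-2$ is needed only at the last step of the chain.

\begin{Theorem}\label{tfitt}
Let $R$ be a regular local ring, $I$ an SCM ideal of height $g\geq2$, and $\fa\subseteq I$ an ideal generated by $s$ elements. Let $P$ be a minimal prime of $\Fitt_m(I/\fa)$, and put
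$$\varepsilon=\min\{g-2,\ \mu((I/\fa)_P)-m-1\}.$$
\begin{enumerate}[\rm(i)]
\item $\Ht(P)\leq(m+1)(m+s)+\varepsilon$.
\item If $s=0$ and $m\geq g$, then $\Ht(P)\leq m(m+1)-g(g-2)+\varepsilon\leq h(m,g)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $M=I/\fa$, and let $\fp_0\subsetneq P$ be a prime. As long as $\fp_i\neq P$, set $m_i=\mu(M_{\fp_i})$, which is at most $m$, and choose $\fp_{i+1}\subseteq P$ minimal among the primes containing $\fp_i$ at which $M$ needs more than $m_i$ generators. This produces a chain $\fp_0\subsetneq\dots\subsetneq\fp_{k+1}=P$ with $m_0<\dots<m_k\leq m$.

For $i<k$, Theorem \ref{tmain}(i) gives
$$\Ht(\fp_{i+1}/\fp_i)\leq(m_{i+1}-m_i)(m_i+m_{i+1}+s-1)=\sum_{j=m_i}^{m_{i+1}-1}(2j+s).$$
For the last step, the two parts of that theorem together give
\begin{align*}
\Ht(P/\fp_k)&\leq2m_k+s+\min\{g-2,\ \mu(M_P)-m_k-1\}\\
&\leq2m_k+s+(m-m_k)+\varepsilon\leq\sum_{j=m_k}^{m}(2j+s)+\varepsilon .
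\end{align*}
Adding these inequalities, we obtain
\begin{equation}\label{esum}
\Ht(P)\leq\Ht(\fp_0)+\sum_{j=m_0}^m(2j+s)+\varepsilon .
\end{equation}

Part (i) is clear if $P=0$. Otherwise it follows from \eqref{esum} with $\fp_0=0$.

In (ii) we have $P\supseteq I$. Let $\fp_0\subseteq P$ be a minimal prime of $I$; it has height $g$. If $\fp_0=P$, the assertion is clear. Otherwise $m_0\geq g$ by Krull's theorem, and \eqref{esum} gives $\Ht(P)\leq g+m(m+1)-g(g-1)+\varepsilon$.
\end{proof}

Equality holds in (i) for Example \ref{esharp}(a), and in (ii) for Example \ref{esharp}(b) with $m=3$. Part (ii) amounts to a local-global principle for the number of generators.

\begin{Corollary}\label{cglobal}
Let $m\geq g\geq2$.
\begin{enumerate}[\rm(1)]
\item Let $I$ be an SCM ideal of height $g$ in a regular local ring. If $\mu(I_\fp)\leq m$ for all primes $\fp$ of height at most $h(m,g)$, then $\mu(I)\leq m$.
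\item Let $X\subset\mathbb P^N_k$ be a closed subscheme of codimension $g$ whose homogeneous ideal $I_X$ is SCM at the irrelevant ideal. If the ideal sheaf of $X$ is locally generated by $m$ elements and $N\geq h(m,g)$, then $I_X$ is generated by $m$ forms.
\end{enumerate}
\end{Corollary}
\begin{proof}
(1) By Theorem \ref{tfitt}(ii), $\Fitt_m(I)$ has no minimal prime, so it is the unit ideal.

(2) The ideal $\Fitt_m(I_X)$ is homogeneous and has no zero in $\mathbb P^N_k$. If it were proper, the irrelevant ideal would be a minimal prime of it, of height $N+1>h(m,g)$.
\end{proof}

We record the case $m=g$ separately, with its dependence on the deviation.

\begin{Corollary}\label{cci}
Let $I$ be an SCM ideal of height $g\geq2$ in a regular local ring $R$, and let $\delta=\mu(I)-g$. Every component of the locus where $I$ is not a complete intersection has codimension at most
$$2g-1+\min\{g-1,\delta\}$$
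in $\Spec(R/I)$. In particular, a local complete intersection $X\subset\mathbb P^N_k$ of codimension $g$ with SCM ideal is a complete intersection if $\dim X\geq3g-2$. If its ideal has at most $g+2$ generators, then $\dim X>2g$ suffices.
\end{Corollary}
\begin{proof}
With $m=g$, Theorem \ref{tfitt}(ii) reads $\Ht(P)-g\leq2g+\varepsilon$, and $\varepsilon\leq\min\{g-2,\delta-1\}$. If $X$ is not a complete intersection, the locus in question is the vertex of its cone, which has codimension $\dim X+1$.
\end{proof}

We next turn to residual intersections. Recall that $J=\fa:I$ is an \emph{$s$-residual intersection} of $I$ if $J$ is proper and $\Ht(J)\geq s\geq g$. For $I$ SCM in a Gorenstein local ring, $R/J$ is then Cohen-Macaulay of codimension $s$, with canonical module $\Sym^{s-g+1}(I/\fa)$. This is shown in \cite{HN} for arithmetic residual intersections, and in \cite{CNT} in general.

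\begin{Corollary}\label{cres}
Let $I$ be an SCM ideal of height $g\geq2$ in a regular local ring $R$, let $J=\fa:I$ be any $s$-residual intersection, and let $m\geq1$. Every component of the locus where the Cohen-Macaulay type of $R/J$ exceeds $\binom{s-g+m}{m-1}$ has codimension at most $m(m+s+1)+g-2$ in $\Spec(R/J)$.
\end{Corollary}
\begin{proof}
Let $\fp\supseteq J$ and $u=\mu((I/\fa)_\fp)$. The type of $(R/J)_\fp$ is
$$\mu\bigl(\Sym^{s-g+1}(I/\fa)_\fp\bigr)=\binom{s-g+u}{u-1},$$
which is strictly increasing in $u$. So the locus is $V(\Fitt_m(I/\fa))$. Apply Theorem \ref{tfitt}(i) and subtract $\Ht(J)=s$.
\end{proof}

Example \ref{esharp}(c) shows that the term $g-2$ in Theorem \ref{tmain} is necessary in every height. For primes containing $I$, however, we know of no example which exceeds the Pfaffian value. We close with the resulting question.

\begin{Question}
In Theorem \ref{tmain}(ii), suppose that $s=0$ and $\fp\supseteq I$. Is $\Ht(\fq/\fp)\leq2m+1$?
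\end{Question}

Theorem \ref{tmain} gives a positive answer when $g\leq3$ or $\mu(I_\fq)\leq m+2$. A positive answer for $m=g$ would give Hartshorne's conjecture, with its original constant, for all varieties with SCM ideal.

\end{document}
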